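# Strong converse exponent of quantum channel interconversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the strong converse exponent for converting any finite-dimensional quantum channel into any other in purified distance. It is a single-letter optimization over differences of sandwiched Rényi channel mutual informations, and it is the same with entanglement, with non-signaling assistance, and with quantum feedback. Oufkir, Yao and Berta obtained this formula for classical-quantum channels. Our result extends to every sandwiched Rényi measure of order in $[\frac12,1)$ and has an explicit finite-blocklength remainder. We also find the trace-distance exponent for an arbitrary resource and a classical-quantum target, which involves the $\alpha$-$z$ Rényi divergences. Concatenating coding and simulation at one intermediate rate is shown to be strictly suboptimal in general. Our protocol mixes many rates, selected by an online learning rule.

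## 1 Overview

**Introduction.** With free entanglement, $n$ uses of a quantum channel $W$ can reproduce $\lceil rn\rceil$ uses of a channel $T$ whenever $r$ is below the ratio of their entanglement-assisted capacities [2, 3]. Above this ratio the best achievable fidelity decays exponentially, at a rate called the strong converse exponent.

Oufkir, Yao and Berta [1] computed this exponent in purified distance when both channels are classical-quantum (CQ), and in total variation and Rényi measures when both are classical. For general quantum channels, the purified-distance exponent is known in the two cases where one channel is noiseless. These are channel coding, solved by Li and Yao [4], and channel simulation, solved recently by Lin, Li and Li [5]. Here both channels are noisy and quantum.

**Overview of results.** For all quantum channels $W$ and $T$, the exponent in purified distance is (Theorem 1)
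$$
\sup_{0<\delta<1}\ \delta\Big(r\,\widetilde I_{\frac1{1+\delta}}(T)-\widetilde I_{\frac1{1-\delta}}(W)\Big).\tag{1}
$$
The substitution $\delta=(2-p)/p$ gives the expression found in [1] for CQ channels. Theorem 1 also covers sandwiched Rényi measures and feedback.

For a CQ target and any quantum resource, the exponent in trace distance is (Theorem 2)
$$
\sup_{0<\alpha<1}\ \sup_{1<p<\frac1{1-\alpha}}\frac{1-p+\alpha p}{p}\Big(r\,I_{(1-\alpha)p,\,p}(T)-\widetilde I_{\frac{\alpha p}{p-1}}(W)\Big),\tag{2}
$$
where $I_{\mu,z}$ is the radius in the $\alpha$-$z$ Rényi divergence with parameters $(\mu,z)$. This case was left blank in [1, Table 1].

| Measure | Earlier results | This paper |
|---|---|---|
| Purified distance | $W,T$ both CQ [1]; $T$ noiseless [4]; $W$ noiseless [5] | any $W$, any $T$ |
| Sandwiched Rényi, $\frac12<\alpha<1$ | $W,T$ both classical [1] | any $W$, any $T$ |
| Trace distance | $W,T$ both classical [1] | any $W$, CQ $T$ |

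*Table 1: Channel pairs for which the interconversion exponent is determined.*

**Technical challenges.** Formula (1) does not follow by concatenating the protocols of [4] and [5]. The function $\delta\mapsto\delta\widetilde I_{1/(1+\delta)}(T)$ need not be concave, and then every fixed intermediate rate can miss the optimum (Proposition 5). For a classical input this is repaired by letting the rate depend on the input type. A quantum input has no type that the sender can read off, and it may be entangled across all channel uses. Moreover, the fidelity is exponentially small, so additive approximation errors cannot be tolerated.

**Technical contributions.** We cut both channels into blocks. For each value of the Hölder parameter $\delta$, we construct a code for a resource block. We also construct an exact decomposition of the identity on a target block into overlaps with maps of known communication cost. Because this is an operator identity, it tensorizes even when the parameter of each block depends on the terms chosen in earlier blocks.

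We choose the parameter by the exponential weights rule. It acts as a price for communication, which rises when the simulation has used more bits than the codes have supplied. The regret bound of this rule takes the place of concavity in $\delta$.

**Related results.** Our converse follows the Hölder argument of [1]; for the fidelity version of the inequality see [6]. The closest achievability proof is that of [5]. It also uses blocks, splits the Stinespring isometry into polynomially many branches with Choi bounds, and obtains a remainder of the same form as ours. Its branches come from Schur–Weyl duality, and its resource is noiseless. Ours come from a single-letter tilting of the isometry, and are matched to codes for a noisy resource.

Our one-shot step adapts rejection sampling, used for channel simulation in [7], and position-based coding [8]. The steering rule is standard in online learning and goes back to Blackwell approachability [9]. Additivity of $\widetilde I_\alpha$ for $\alpha\in[\frac12,1)$ is due to Li and Xu [10], although we do not need it. Trace-distance exponents for other tasks are studied in [11], and second-order classical interconversion in [12].

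**Outline.** Sections 2 and 3 fix notation and state the problem. Section 4 treats quantum targets, and Section 5 treats CQ targets in trace distance. Section 6 shows that one intermediate rate is not enough. The block constructions are proved in the appendices.

## 2 Preliminaries

### 2.1 Notation

All systems are finite-dimensional and logarithms are natural. Operator powers are taken on the support, and $\|\cdot\|_q$ is the Schatten (quasi-)norm. The Choi operator of a map is $J(\mathcal K)=\sum_{i,j}|i\rangle\langle j|\otimes\mathcal K(|i\rangle\langle j|)$. We write $\mathcal K'\succeq\mathcal K$ if $\mathcal K'-\mathcal K$ is completely positive. The replacer channel with output $\sigma$ is $\mathcal R_\sigma$. Unless stated otherwise, constants in $O(\cdot)$ depend only on the dimensions of $W$ and $T$.

A completely positive, trace non-increasing map $\mathcal K$ has **cost** $L\in\mathbb N$ if $J(\mathcal K)\le L\,I\otimes\omega$ for some state $\omega$. Costs multiply under tensor products. Every such map with output $B$ has cost $|B|^2$, because $J\le|B|\,(\operatorname{Tr}_BJ)\otimes I$. The cost of a contraction $K:A\to B\otimes E$ is that of $\operatorname{Tr}_E[K\cdot K^\dagger]$.

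The sandwiched Rényi divergence and channel mutual information are
$$
\widetilde D_\alpha(\rho\|\sigma)=\frac{\alpha}{\alpha-1}\log\big\|\sigma^{\frac{1-\alpha}{2\alpha}}\rho\,\sigma^{\frac{1-\alpha}{2\alpha}}\big\|_\alpha,\qquad
\widetilde I_\alpha(\mathcal N)=\max_{\psi_{RA}}\min_{\sigma_B}\widetilde D_\alpha\big(\mathcal N(\psi)\,\|\,\psi_R\otimes\sigma\big).
$$
Here $\psi$ is pure, and $\widetilde D_\alpha=\infty$ if $\alpha>1$ and $\operatorname{supp}\rho\not\subseteq\operatorname{supp}\sigma$. For $\alpha\ge\frac12$ we have $0\le\widetilde I_\alpha(\mathcal N)\le2\log|B|$.

For $0<\mu<1\le z$ and a CQ channel $s\mapsto T_s$, the $\alpha$-$z$ divergence [13] and its radius are
$$
D_{\mu,z}(\rho\|\sigma)=\frac1{\mu-1}\log\operatorname{Tr}\big(\sigma^{\frac{1-\mu}{2z}}\rho^{\frac\mu z}\sigma^{\frac{1-\mu}{2z}}\big)^z,\qquad I_{\mu,z}(T)=\min_\sigma\max_sD_{\mu,z}(T_s\|\sigma).
$$
The radius lies between $0$ and the logarithm of the output dimension.

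### 2.2 Known facts

- **(F1)** [14] For $\alpha\ge\frac12$ and any state $\rho_{RB}$, we have $\min_\omega\widetilde D_\alpha(\rho_{RB}^{\otimes m}\|\rho_R^{\otimes m}\otimes\omega)=m\min_\sigma\widetilde D_\alpha(\rho_{RB}\|\rho_R\otimes\sigma)$.
- **(F2)** [15, 16] For $\beta>1$, the maximum and minimum defining $\widetilde I_\beta(\mathcal N)$ can be exchanged. Hence there is a saddle point $(\psi,\sigma)$.
- **(F3)** [16] Let $\sigma$ be as in (F2). Consider a circuit that starts from a fixed state and calls a channel $n$ times, interleaved with fixed channels. If it outputs $\rho$ when calling $\mathcal N$ and $\nu$ when calling $\mathcal R_\sigma$, then $\widetilde D_\beta(\rho\|\nu)\le n\widetilde I_\beta(\mathcal N)$.

**Lemma 1** (exponential weights [9]). *Let $y_1,\dots,y_N\in[-B,B]^d$ with $d\le3$, and put $\eta=1/(B\sqrt N)$. Let $w_t$ be the probability vector with $w_{t,i}\propto\exp(\eta\sum_{u<t}y_{u,i})$. Then*
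$$
\max_i\sum_ty_{t,i}\le\sum_t\langle w_t,y_t\rangle+2B\sqrt N .
$$

*Proof.* The potential $\eta^{-1}\log\sum_i\exp(\eta\sum_{u\le t}y_{u,i})$ starts at $\eta^{-1}\log d$ and ends above the left side. By Hoeffding's lemma, step $t$ increases it by at most $\langle w_t,y_t\rangle+\eta B^2/2$. ∎

Note that $w_t$ has positive entries and depends only on $y_1,\dots,y_{t-1}$.

## 3 Problem formulation

Let $W_{X\to Y}$ be the resource and $T_{S\to Z}$ the target. A scheme $\Theta$ turns $n$ uses of $W$ into a channel $\Theta[W]:S^m\to Z^m$ from Alice to Bob. We consider three classes of schemes.

- **EA.** The parties share any finite-dimensional entangled state. Alice encodes into $X^n$ and Bob decodes from $Y^n$.
- **NS.** The scheme is a bipartite channel $S^mY^n\to X^nZ^m$ that is non-signaling in both directions.
- **FB.** The parties share entanglement and use $W$ sequentially. Between uses they apply local operations, and Bob may send Alice any quantum system.

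Both NS and FB contain EA. Every scheme in these classes is a circuit of the kind in (F3); for NS this is the structure theorem of [17]. Also, $\Theta[\mathcal R_\sigma]$ is always a replacer channel, since Alice then cannot signal to Bob. The converse uses only these two properties.

For a class $\mathcal A$ and $\alpha\in[\frac12,1)$, define
$$
\Delta^{\mathcal A}_\alpha(n,m)=\inf_{\Theta\in\mathcal A}\ \sup_{\psi_{RS^m}}\widetilde D_\alpha\big(T^{\otimes m}(\psi)\,\|\,\Theta[W](\psi)\big).
$$
The optimal worst-case squared fidelity is $F=\exp(-\Delta_{1/2}^{\mathcal A})$. The success in purified distance is $\mathrm{Succ}^{\mathcal A}_{\rm Pur}=1-\sqrt{1-F}$, which lies in $[F/2,F]$. The success in trace distance is
$$
\mathrm{Succ}^{\mathcal A}_{\rm Tr}(n,m)=\sup_{\Theta\in\mathcal A}\Big(1-\tfrac12\big\|\Theta[W]-T^{\otimes m}\big\|_\diamond\Big).
$$
An **$(M,p)$-code** is an entanglement-assisted code for $M$ classical messages with average success probability $p$.

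## 4 Quantum channels

**Theorem 1.** *Let $W$ and $T$ be quantum channels, $\alpha\in[\frac12,1)$ and $\gamma=\frac{1-\alpha}\alpha$. Put*
$$
\Gamma_\alpha(n,m)=\sup_{0<\delta<1}\delta\Big(m\,\widetilde I_{\frac1{1+\gamma\delta}}(T)-n\,\widetilde I_{\frac1{1-\delta}}(W)\Big).
$$
*For $\mathcal A\in\{\mathrm{EA},\mathrm{NS},\mathrm{FB}\}$ and all $n,m\ge1$,*
$$
\Gamma_\alpha(n,m)\le\Delta^{\mathcal A}_\alpha(n,m)\le\Gamma_\alpha(n,m)+\frac C\gamma\,(n+m)^{2/3}\log^{1/3}(n+m),
$$
*where $C$ depends only on $|X|,|Y|,|S|,|Z|$. In particular, for every $r\ge0$, the limit of $-\frac1n\log\mathrm{Succ}^{\mathcal A}_{\rm Pur}(n,\lceil rn\rceil)$ exists and equals (1).*

The last claim is the case $\alpha=\frac12$, since replacing $\lceil rn\rceil$ by $rn$ changes $\Gamma_\alpha$ by at most $2\log|Z|$.

### 4.1 Converse

**Lemma 2.** *Let $\gamma\in(0,1]$, $\delta\in(0,1)$ and $\frac1q=\frac1{q'}+\frac{\gamma(1-\delta)}2$. For states $\rho,\nu$ with $\operatorname{supp}\rho\subseteq\operatorname{supp}\nu$ and any operator $A$,*
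$$
\|\rho^{\gamma/2}A\|_q^2\le\exp\Big(\gamma\delta\,\widetilde D_{\frac1{1-\delta}}(\rho\|\nu)\Big)\,\|\nu^{\gamma\delta/2}A\|_{q'}^2 .
$$

*Proof.* Put $\beta=1/(1-\delta)$. Apply Hölder's inequality to $(\rho^{\gamma/2}\nu^{-\gamma\delta/2})(\nu^{\gamma\delta/2}A)$. The first factor contributes $\|\nu^{-\gamma\delta/2}\rho^\gamma\nu^{-\gamma\delta/2}\|_{\beta/\gamma}$. By the Araki–Lieb–Thirring inequality [18], this is at most $\|\nu^{-\delta/2}\rho\,\nu^{-\delta/2}\|_\beta^\gamma=\exp(\gamma\delta\widetilde D_\beta(\rho\|\nu))$. ∎

*Proof of the lower bound in Theorem 1.* Fix $\Theta$ and $\delta$. Let $\psi$ attain $\widetilde I_{1/(1+\gamma\delta)}(T)$, and let $\sigma$ be as in (F2) for $W$ and $\beta=1/(1-\delta)$. Set
$$
\tau=T(\psi)^{\otimes m},\qquad\rho=\Theta[W](\psi^{\otimes m}),\qquad\nu=\Theta[\mathcal R_\sigma](\psi^{\otimes m})=\psi_R^{\otimes m}\otimes\omega .
$$
By (F3), $\widetilde D_\beta(\rho\|\nu)\le n\widetilde I_\beta(W)$. By (F1), $\widetilde D_{1/(1+\gamma\delta)}(\tau\|\nu)\ge m\widetilde I_{1/(1+\gamma\delta)}(T)$. Lemma 2 with $A=\tau^{1/2}$, $q=2\alpha$ and $q'=2/(1+\gamma\delta)$ gives
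$$
\widetilde D_\alpha(\tau\|\rho)\ge\delta\Big(\widetilde D_{\frac1{1+\gamma\delta}}(\tau\|\nu)-\widetilde D_\beta(\rho\|\nu)\Big).
$$
Combine the three inequalities and take the supremum over $\delta$. ∎

### 4.2 Achievability

We use three propositions, proved in Appendices A, B and C. Put $\kappa=(1-1/e)^2$.

**Proposition 1** (one-shot conversion). *Suppose that $\mathcal K$ has cost $L$ and that $W^{\otimes n}$ has an $(M,p)$-code. Then some EA scheme satisfies $\Theta[W]\succeq\kappa\,p\min\{1,M/L\}\,\mathcal K$.*

**Proposition 2** (resource blocks). *For $\delta\in(0,1)$ and $k\ge0$, the channel $W^{\otimes k}$ has an $(M,p)$-code with $\log M=O(k)$ and*
$$
\log\frac1p-\delta\log M\le-k\delta\,\widetilde I_{\frac1{1-\delta}}(W)+O(\log(k+2)).
$$

Let $V:S\to Z\otimes E$ be a Stinespring isometry of $T$ with $|E|\le|S||Z|$.

**Proposition 3** (target blocks). *Let $\theta\in(0,1)$ and $k\ge0$. There are at most $(k+1)^{|S|+|Z|+|E|}$ contractions $K_j:S^k\to Z^kE^k$, with costs $L_j\le|Z|^{2k}$, and numbers $c_j>0$ such that*
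$$
\sum_jc_j\,(V^{\otimes k})^\dagger K_j=I_{S^k},\qquad c_j^2L_j^\theta\le3\exp\Big(k\theta\,\widetilde I_{\frac1{1+\theta}}(T)\Big).
$$

*Proof of the upper bound in Theorem 1.* It suffices to treat EA. Fix $N\ge1$ and put $h=\lceil(n+m)/N\rceil$. Write $n=\sum_{t=1}^Nn_t$ and $m=\sum_{t=1}^Nm_t$, with $|n_t-n/N|<1$ and $|m_t-m/N|<1$.

*Step 1: a tree of choices.* We define paths $\mathbf j=(j_1,\dots,j_N)$ recursively. Suppose that $j_1,\dots,j_{t-1}$ have been chosen and have produced vectors $y_1,\dots,y_{t-1}\in\mathbb R^2$.

1. Let $(\delta_t,1-\delta_t)$ be the weight vector $w_t$ of Lemma 1.
2. Take the $(M_t,p_t)$-code of Proposition 2 for $k=n_t$ and $\delta=\delta_t$.
3. Apply Proposition 3 with $k=m_t$ and $\theta=\gamma\delta_t$. Let $j_t$ be any of its indices, with data $(c_t,K_t,L_t)$.
4. Put $y_t=(\log(L_t/M_t),\,0)$.

All entries of all $y_t$ are bounded by one number $B=O(h)$, which we use in Lemma 1. The set $\mathcal J$ of paths satisfies $\log|\mathcal J|=O(N\log(h+2))$. For a path, put $c_{\mathbf j}=\prod_tc_t$ and $K_{\mathbf j}=\bigotimes_tK_t$. Summing first over $j_N$, then over $j_{N-1}$, and so on, gives
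$$
\sum_{\mathbf j\in\mathcal J}c_{\mathbf j}\,(V^{\otimes m})^\dagger K_{\mathbf j}=I_{S^m}.\tag{3}
$$

*Step 2: the scheme.* The map $\mathcal K_{\mathbf j}=\operatorname{Tr}_{E^m}[K_{\mathbf j}\cdot K_{\mathbf j}^\dagger]$ has cost $\prod_tL_t$. The product of the codes along the path is a $(\prod_tM_t,\prod_tp_t)$-code for $W^{\otimes n}$. The parties draw $\mathbf j$ uniformly by shared randomness and run the scheme of Proposition 1 for that path. The resulting channel $T'$ satisfies, for every $\mathbf j$,
$$
T'\succeq\frac{\kappa\,q_{\mathbf j}}{|\mathcal J|}\,\mathcal K_{\mathbf j},\qquad\log\frac1{q_{\mathbf j}}=\sum_t\log\frac1{p_t}+\max\Big\{\sum_t\log\frac{L_t}{M_t},\,0\Big\}.\tag{4}
$$

*Step 3: every input has a good path.* Let $\psi_{RS^m}$ be any pure input and put $\tau=T^{\otimes m}(\psi)$. By (3), some path has $|\langle\psi|(V^{\otimes m})^\dagger K_{\mathbf j}|\psi\rangle|\ge1/(c_{\mathbf j}|\mathcal J|)$. Put $\chi=\mathcal K_{\mathbf j}(\psi)$. Uhlmann's theorem, Hölder's inequality and $\operatorname{Tr}\chi\le1$ give
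$$
\frac1{c_{\mathbf j}|\mathcal J|}\le\|\chi^{1/2}\tau^{1/2}\|_1\le\|\chi^{\gamma/2}\tau^{1/2}\|_{2\alpha}.
$$
Since $x\mapsto x^\gamma$ is operator monotone, (4) implies
$$
e^{-\gamma\widetilde D_\alpha(\tau\|T'(\psi))}=\|\tau^{1/2}T'(\psi)^\gamma\tau^{1/2}\|_\alpha\ge\Big(\frac{\kappa\,q_{\mathbf j}}{|\mathcal J|}\Big)^{\gamma}\frac1{c_{\mathbf j}^2|\mathcal J|^2}.
$$

*Step 4: evaluation.* Lemma 1 bounds the maximum in (4) by $\sum_t\delta_t\log(L_t/M_t)+2B\sqrt N$. Put $\mathrm{Err}=h\sqrt N+N\log(h+2)$. Then
$$
\begin{aligned}
\widetilde D_\alpha(\tau\|T'(\psi))&\le\sum_t\Big(\log\frac1{p_t}-\delta_t\log M_t\Big)+\frac1\gamma\sum_t\log\big(c_t^2L_t^{\gamma\delta_t}\big)+\frac{O(\mathrm{Err})}\gamma\\
&\le\sum_t\delta_t\Big(m_t\widetilde I_{\frac1{1+\gamma\delta_t}}(T)-n_t\widetilde I_{\frac1{1-\delta_t}}(W)\Big)+\frac{O(\mathrm{Err})}\gamma ,
\end{aligned}
$$
where the second line uses Propositions 2 and 3. Each term of the last sum is at most $\Gamma_\alpha(n,m)/N+2\log(|Y||Z|)$. The bound is therefore independent of $\psi$. Choosing $N=\lceil((n+m)/\log(n+m))^{2/3}\rceil$ gives the stated remainder. ∎

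## 5 Classical-quantum targets

For $\gamma,\delta\in(0,1)$, put $z=1/(1-\gamma+\gamma\delta)>1$ and $\mu=(1-\gamma)z\in(0,1)$. Then
$$
\exp\big(-\gamma\delta\,D_{\mu,z}(\rho\|\sigma)\big)=\|\sigma^{\gamma\delta/2}\rho^{(1-\gamma)/2}\|_{2z}^2 .\tag{5}
$$
For a string $\mathbf s\in S^k$, write $T_{\mathbf s}=\bigotimes_iT_{s_i}$. In this section, constants may also depend on the smallest nonzero eigenvalue of the states $T_s$.

**Theorem 2.** *Let $W$ be a quantum channel and $T$ a CQ channel. For $\mathcal A\in\{\mathrm{EA},\mathrm{NS},\mathrm{FB}\}$ and $r\ge0$,*
$$
\lim_{n\to\infty}-\frac1n\log\mathrm{Succ}^{\mathcal A}_{\rm Tr}(n,\lceil rn\rceil)=\sup_{0<\gamma,\delta<1}\gamma\delta\Big(r\,I_{\mu,z}(T)-\widetilde I_{\frac1{1-\delta}}(W)\Big).
$$

Renaming $(\gamma,z)$ as $(\alpha,p)$ gives (2). For classical channels this is the total variation formula of [1].

### 5.1 Converse

We need the additivity of the radius, in the spirit of Mosonyi and Ogawa [19]. A short proof is in Appendix D.

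**Lemma 3.** *For every state $\omega$ on $Z^m$ there is $\mathbf s\in S^m$ with $D_{\mu,z}(T_{\mathbf s}\|\omega)\ge mI_{\mu,z}(T)$.*

*Proof of the converse in Theorem 2.* Fix $\Theta,\gamma,\delta$, and take $\sigma$ from (F2) for $W$ and $\beta=1/(1-\delta)$. Write $\Theta[\mathcal R_\sigma]=\mathcal R_\omega$. Choose $\mathbf s$ by Lemma 3, and let $\rho$ be the output of $\Theta[W]$ on input $\mathbf s$. The inequality $1-\frac12\|\tau-\rho\|_1\le\operatorname{Tr}\tau^{1-\gamma}\rho^\gamma$ of [20], followed by Lemma 2 with $q=2$ and $q'=2z$, gives
$$
1-\tfrac12\|T_{\mathbf s}-\rho\|_1\le\|\rho^{\gamma/2}T_{\mathbf s}^{(1-\gamma)/2}\|_2^2\le\exp\Big(\gamma\delta\big(n\widetilde I_\beta(W)-mI_{\mu,z}(T)\big)\Big).
$$
The last step also uses (F3) and (5). Now optimize over $\gamma$ and $\delta$. ∎

### 5.2 Achievability

The following replaces Proposition 3. It is proved in Appendix D.

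**Proposition 4.** *Fix $\gamma,\delta\in(0,1)$ and $k\ge0$. There are a state $\omega$ on $Z^k$ and a set of $(k+2)^{O(1)}$ labels $(a,d,L)$, with $d,L\in\mathbb N$ and $|\log a|,\log d,\log L=O(k+1)$, such that the following holds. Each $\mathbf s\in S^k$ has a label and projectors $P,P'$ satisfying $T_{\mathbf s}\ge aP$, $\operatorname{Tr}P'=d$, $P'/d\le L\omega$ and*
$$
\operatorname{Tr}[PP']\;a^{1-\gamma}d^{-\gamma}L^{-\gamma\delta}\ge(k+2)^{-O(1)}\exp\big(-k\gamma\delta\,I_{\mu,z}(T)\big).
$$

We also use a bound of Nussbaum–Szkoła type [21]. If states satisfy $\tau\ge aP$ and $\rho\ge a'P'$ for projectors $P,P'$, then
$$
1-\tfrac12\|\tau-\rho\|_1\ge\tfrac12\min\{a,a'\}\operatorname{Tr}[PP'].\tag{6}
$$
Indeed, the left side equals $\operatorname{Tr}[\tau(I-\Lambda)]+\operatorname{Tr}[\rho\Lambda]$ for some projector $\Lambda$. Splitting $PP'=P(I-\Lambda)P'+P\Lambda P'$ gives $\|PP'\|_2^2\le2\operatorname{Tr}[P(I-\Lambda)]+2\operatorname{Tr}[\Lambda P']$.

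*Proof of achievability in Theorem 2.* Use the blocks of Section 4.2, now with three weights, written as
$$
w_t=\big(1-\gamma_t,\ \gamma_t\delta_t,\ \gamma_t(1-\delta_t)\big).
$$
At step $t$, take the $(M_t,p_t)$-code of Proposition 2 for $(n_t,\delta_t)$. Let $j_t=(a_t,d_t,L_t)$ be any label of Proposition 4 for $(m_t,\gamma_t,\delta_t)$, and put
$$
y_t=\Big(\log\frac1{a_t},\ \log\frac{d_tL_t}{p_tM_t},\ \log\frac{d_t}{p_t}\Big).
$$
Proposition 2 implies $\log(1/p_t)=O(h)$, so again $B=O(h)$.

Each input $\mathbf s\in S^m$ determines a path, by following the labels of its blocks. It also determines projectors $P=\bigotimes_tP_t$ and $P'=\bigotimes_tP'_t$. Let $\mathcal K_{\mathbf j}$ measure its input, and output $P'/\prod_td_t$ if the outcome has path $\mathbf j$ and zero otherwise. The states $\omega$ in Proposition 4 depend only on the path, so $\mathcal K_{\mathbf j}$ has cost $\prod_tL_t$.

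Run the scheme of Step 2 after measuring the input. This gives a CQ channel $T'$ satisfying (4). Its diamond distance from $T^{\otimes m}$ is attained on a classical input. For every $\mathbf s$, inequalities (4) and (6) give
$$
-\log\big(1-\tfrac12\|T_{\mathbf s}-T'_{\mathbf s}\|_1\big)\le-\sum_t\log\operatorname{Tr}[P_tP'_t]+\max_i\sum_ty_{t,i}+O(\mathrm{Err}).
$$
By Lemma 1, we may replace the maximum by $\sum_t\langle w_t,y_t\rangle$, where
$$
\langle w_t,y_t\rangle=-\log\big(a_t^{1-\gamma_t}d_t^{-\gamma_t}L_t^{-\gamma_t\delta_t}\big)+\gamma_t\Big(\log\frac1{p_t}-\delta_t\log M_t\Big).
$$
Propositions 2 and 4 then give the upper bound
$$
\sum_t\gamma_t\delta_t\Big(m_tI_{\mu_t,z_t}(T)-n_t\widetilde I_{\frac1{1-\delta_t}}(W)\Big)+O(\mathrm{Err}).
$$
Bound each term by the supremum as in Step 4, and choose the same $N$, for which $\mathrm{Err}=o(n)$. ∎

## 6 Concatenation at a fixed rate

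Call a scheme **separated** if it has two stages. First, an $(M,p)$-code with a shared uniformly random relabeling of the messages turns $W^{\otimes n}$ into an $M$-ary symmetric channel $C_{M,p}$. Second, any scheme converts $C_{M,p}$ into the target. The code and the number $M$ may be chosen freely.

**Proposition 5.** *For each integer $\Lambda\ge2$ there are classical channels $W,T$ for which (1), at $r=1$, equals $\log\Lambda+O(1)$, while every sequence of separated schemes has exponent at least $\frac54\log\Lambda-O(1)$. The constants are absolute.*

*Proof.* Use an output alphabet of size $\Lambda^5$, with uniform distribution $\pi$. A *layer* $(w,a)$ spreads mass $w$ uniformly over $\Lambda^{5-a}$ letters. For a distribution $P$ made of disjoint layers and $0<|\theta|<1$,
$$
\exp\big(-\theta D_{\frac1{1+\theta}}(P\|\pi)\big)=\big\|(w_i\Lambda^{-\theta a_i})_i\big\|_{\frac1{1+\theta}} .
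$$
With at most two layers, this is within a factor $4$ of the largest entry. Define the channels as follows.

- The rows of $T$ are all permutations of two distributions. One has the single layer $(1,3)$. The other has layers $(1-\Lambda^{-1},5)$ and $(\Lambda^{-1},1)$.
- The rows of $W$ are all permutations of the distribution with layers $(1-\Lambda^{-2},1)$ and $(\Lambda^{-2},5)$.

For classical channels $\widetilde I_\alpha$ is the Rényi radius, and by symmetry $\pi$ is a center. Hence, uniformly in $\delta$,
$$
\begin{aligned}
\delta\widetilde I_{\frac1{1+\delta}}(T)&=\max\{3\delta,\min\{5\delta,1+\delta\}\}\log\Lambda+O(1),\\
\delta\widetilde I_{\frac1{1-\delta}}(W)&=\max\{\delta,5\delta-2\}\log\Lambda+O(1).
\end{aligned}\tag{7}
$$
The difference of the two coefficients has maximum $1$, which gives the value of (1).

Now take a separated scheme. The coding converse $pM^{1/2}\le\exp(n\widetilde I_2(W)/2)$ of [15] gives $p\le M^{-1/2}\Lambda^{n/2}e^{O(n)}$. Using the uniform output distribution, $\exp(\delta\widetilde I_{1/(1-\delta)}(C_{M,p}))\le pM^\delta+2$. The lower bound of Theorem 1, applied to one use of $C_{M,p}$, therefore bounds the fidelity by
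$$
(pM^\delta+2)\exp\big(-n\delta\widetilde I_{\frac1{1+\delta}}(T)\big).
$$
Choose $\delta=\frac14$ if $M\ge\Lambda^{2n}$, and $\delta=\frac34$ otherwise. In both cases the bound is at most $\Lambda^{-5n/4}e^{O(n)}$. ∎

**Remark.** For large $\Lambda$, the first function in (7) is not concave: its coefficients at $\delta=\frac14,\frac12,\frac34$ are $\frac54,\frac32,\frac94$. Such behavior is known for Gallager's function [22]. It contradicts the concavity lemma in Appendix E of the September 2025 version of [1], which we do not use. The EA and NS formulas of [1] for purified and total variation distance remain valid, as special cases of Theorems 1 and 2.

## 7 Conclusion

In purified distance, the strong converse exponent of interconversion has the same single-letter form for all finite-dimensional quantum channels. Neither non-signaling correlations nor quantum feedback change it. Attaining it requires, in general, more than one intermediate rate.

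We have not obtained a trace-distance formula for targets with quantum inputs. We also do not claim that the remainder in Theorem 1 has the optimal order.

## References

1. A. Oufkir, Y. Yao, M. Berta, Strong converse exponent of channel interconversion, arXiv:2509.15200.
2. C. H. Bennett, P. W. Shor, J. A. Smolin, A. V. Thapliyal, IEEE Trans. Inf. Theory 48 (2002).
3. C. H. Bennett, I. Devetak, A. W. Harrow, P. W. Shor, A. Winter, IEEE Trans. Inf. Theory 60 (2014); M. Berta, M. Christandl, R. Renner, Commun. Math. Phys. 306 (2011).
4. K. Li, Y. Yao, Strong converse exponent for entanglement-assisted communication, arXiv:2209.00555.
5. Z. Lin, S.-B. Li, K. Li, Quantum channel simulation: exact strong converse exponent and an explicit uniform protocol, arXiv:2612.39065.
6. F. Leditzky, M. M. Wilde, N. Datta, Strong converse theorems using Rényi entropies, J. Math. Phys. 57 (2016); X. Wang, M. M. Wilde, Resource theory of asymmetric distinguishability, Phys. Rev. Research 1 (2019).
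7. A. Oufkir, O. Fawzi, M. Berta, Optimality of meta-converse for channel simulation (2024).
8. A. Anshu, R. Jain, N. A. Warsi, Building blocks for communication over noisy quantum networks, IEEE Trans. Inf. Theory 65 (2019).
9. N. Cesa-Bianchi, G. Lugosi, *Prediction, Learning, and Games* (2006); D. Blackwell, Pacific J. Math. 6 (1956).
10. K. Li, Q. Xu, arXiv:2603.16722.
11. H.-C. Cheng, L. Gao, S.-B. Li, H. Qiu, Exponential analysis for trace-distance errors in quantum information theory, arXiv:2611.34468.
12. A. Oufkir, M. Berta, Channel dichotomies, arXiv:2610.41858.
13. K. M. R. Audenaert, N. Datta, J. Math. Phys. 56 (2015).
14. M. Hayashi, M. Tomamichel, Correlation detection and an operational interpretation of the Rényi mutual information, J. Math. Phys. 57 (2016).
15. M. K. Gupta, M. M. Wilde, Commun. Math. Phys. 334 (2015).
16. T. Cooney, M. Mosonyi, M. M. Wilde, Commun. Math. Phys. 344 (2016).
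17. T. Eggeling, D. Schlingemann, R. F. Werner, Semicausal operations are semilocalizable, Europhys. Lett. 57 (2002).
18. H. Araki, On an inequality of Lieb and Thirring, Lett. Math. Phys. 19 (1990).
19. M. Mosonyi, T. Ogawa, Divergence radii and the strong converse exponent of classical-quantum channel coding with constant compositions, arXiv:1811.10599.
20. K. M. R. Audenaert et al., Discriminating states: the quantum Chernoff bound, Phys. Rev. Lett. 98 (2007).
21. M. Nussbaum, A. Szkoła, Ann. Statist. 37 (2009).
22. R. G. Gallager, *Information Theory and Reliable Communication* (1968).
23. T. Ando, Linear Algebra Appl. 26 (1979).

## Appendix A. One-shot conversion

**Lemma 4.** *Let $|\phi\rangle_{CC'}$ be a pure state with marginal $\omega$ on $C$. Let $0\le\Lambda\le I$ act on $A\otimes C$, with $\operatorname{Tr}_C[(I\otimes\omega)\Lambda]\le I/M$. Then there are operators $B_1,\dots,B_M$ on $AC_1\cdots C_M$ and $G_1,\dots,G_M$ on $A$ such that*
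$$
\sum_jB_j^\dagger B_j\le I,\qquad\langle\phi|^{\otimes\ne j}B_j|\phi\rangle^{\otimes\ne j}=\Lambda_j^{1/2}G_j,\qquad\frac1M\sum_jG_j=\sqrt\kappa\,I .
$$
*Here $\Lambda_j$ acts on $AC_j$, and $\otimes{\ne}j$ refers to all copies except the $j$th.*

*Proof.* Put $F=\operatorname{Tr}_C[(I\otimes\omega)(I-\Lambda)^{1/2}]$. Since $1-x\le\sqrt{1-x}\le1$ on $[0,1]$, we have $(1-1/M)I\le F\le I$. Hence
$$
\bar F=\frac1M\sum_{j=1}^MF^{j-1}\ge\big(1-(1-1/M)^M\big)I\ge\sqrt\kappa\,I ,
$$
so $H=\sqrt\kappa\,\bar F^{-1}$ is a contraction. Define
$$
B_j=\Lambda_j^{1/2}(I-\Lambda_{j-1})^{1/2}\cdots(I-\Lambda_1)^{1/2}H,\qquad G_j=F^{j-1}H .
$$
The sum $\sum_jB_j^\dagger B_j$ telescopes and is at most $H^2$. Contracting a copy $i<j$ with $\phi$ replaces $(I-\Lambda_i)^{1/2}$ by $F$, which gives the second claim. The third follows from the choice of $H$. ∎

*Proof of Proposition 1.* Let $J(\mathcal K)\le L\,I\otimes\omega$, where $\omega=\sum_i\omega_i|i\rangle\langle i|$. Let $C$ be a copy of the support of $\omega$, and put
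$$
|\phi\rangle_{CZ}=\sum_i\sqrt{\omega_i}\,|i\rangle|i\rangle,\qquad\Lambda=\frac1L\big[(I\otimes\omega^{-1/2})J(\mathcal K)(I\otimes\omega^{-1/2})\big]^{\mathsf T}.
$$
Here $A$ and $Z$ denote the input and output of $\mathcal K$, and $\Lambda$ acts on $A\otimes C$. Then $0\le\Lambda\le I$. Comparing matrix elements gives $\operatorname{Tr}_{AC}[\Lambda(\rho\otimes\phi)]=\mathcal K(\rho)/L$ for all $\rho$. Taking the trace shows that $\operatorname{Tr}_C[(I\otimes\omega)\Lambda]\le I/L$.

First suppose that Alice can send one of $L$ messages noiselessly. The parties share $L$ copies of $\phi$. Alice performs the measurement of Lemma 4, completed by a failure outcome on which she sends any message. On outcome $j$ she sends $j$, and Bob outputs $Z_j$. Tracing out the other copies dominates projecting them onto $\phi$. The resulting channel therefore dominates
$$
\frac1L\sum_j\mathcal K(G_j\cdot G_j^\dagger)\succeq\mathcal K(\bar G\cdot\bar G^\dagger)=\kappa\,\mathcal K,\qquad\bar G=\frac1L\sum_jG_j .
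$$
The middle step holds because the difference equals $\frac1L\sum_j\mathcal K\big((G_j-\bar G)\cdot(G_j-\bar G)^\dagger\big)$.

An $(M,p)$-code gives an $(L,q)$-code with $q\ge p\min\{1,M/L\}$. If $L\le M$, keep the best $L$ messages; otherwise add messages that are allowed to fail. After a shared random cyclic shift, each message succeeds with probability $q$. Send $j$ with this code, and drop the completely positive terms in which it is decoded incorrectly. This gives $\Theta[W]\succeq q\kappa\mathcal K$. ∎

## Appendix B. Resource blocks

*Proof of Proposition 2.* Put $\beta=1/(1-\delta)$ and take a saddle point $(\psi,\sigma)$ from (F2), with $R\cong X$ and $\rho=\psi_R$. Up to a unitary on $R$, we have $W(\psi)=\rho^{1/2}J(W)\rho^{1/2}$. Define
$$
A=(\rho\otimes\sigma)^{-\delta/2}W(\psi)(\rho\otimes\sigma)^{-\delta/2},\qquad c=\|A\|_\beta=e^{\delta\widetilde I_\beta(W)},\qquad\omega=(A/c)^\beta .
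$$
Then $\omega$ is a state and $A=c\,\omega^{1-\delta}$.

*The marginals of $\omega$.* Let $H$ be Hermitian on the support of $\sigma$. By polar decomposition, $e^{tH}\sigma^{-\delta/2}$ is a scalar times a unitary times $\sigma_t^{-\delta/2}$, for a state $\sigma_t$ with the same support. Minimality of $\sigma$ thus implies that
$$
\|e^{tH}Ae^{tH}\|_\beta\cdot\|e^{-tH}\sigma^\delta e^{-tH}\|_{1/\delta}
$$
is minimal at $t=0$. Its logarithmic derivative there is $2\operatorname{Tr}[H(\omega_Y-\sigma)]$, so $\omega_Y=\sigma$. Likewise, for $H$ on the support of $\rho$, the ratio $\|e^{tH}Ae^{tH}\|_\beta/\|e^{tH}\rho^{1-\delta}e^{tH}\|_\beta$ is maximal at $t=0$. This gives $\omega_R=\rho$.

*A test.* Let $\Pi_a,\Pi_b,\Pi_u$ be the spectral projectors of $\rho^{\otimes k},\sigma^{\otimes k},\omega^{\otimes k}$ for nonzero eigenvalues $a,b,u$. There are at most $D=(k+1)^{|X|+|Y|+|X||Y|}$ triples, and the numbers $u\operatorname{Tr}[\Pi_u(\Pi_a\otimes\Pi_b)]$ sum to one. Choose a triple for which this number is at least $1/D$, and put
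$$
Q=\Pi_a\otimes\Pi_b,\qquad\Lambda=Q\,\Pi_uQ,\qquad\lambda=\frac u{ab}.
$$
The marginal identities give $a|X|^k\ge1/D$ and $b|Y|^k\ge1/D$. Hence $\lambda\le D^2(|X||Y|)^k$. Since $\Pi_u\le\omega^{\otimes k}/u$,
$$
\operatorname{Tr}_{R^k}[(\rho^{\otimes k}\otimes I)\Lambda]\le a\,\Pi_b\big(\operatorname{Tr}_{R^k}\Pi_u\big)\Pi_b\le I/\lambda .
$$
Next, $Q\,W(\psi)^{\otimes k}Q\ge c^k(ab)^\delta u^{1-\delta}\Lambda$. The rank of $\Lambda$ is at most $1/u$, so $\operatorname{Tr}\Lambda^2\ge u(\operatorname{Tr}\Lambda)^2\ge1/(uD^2)$. Together these give
$$
\operatorname{Tr}[\Lambda\,W(\psi)^{\otimes k}]\ge c^k\lambda^{-\delta}/D^2 .\tag{8}
$$

*The code.* If $\lambda<1$, then (8) implies $c^k\le D^2$, and the trivial code $M=p=1$ suffices. Otherwise put $M=\lfloor\lambda\rfloor$. The parties share $M$ copies of $\psi^{\otimes k}$, with Bob holding the reference systems. To send $j$, Alice feeds her part of copy $j$ into $W^{\otimes k}$. Bob applies Lemma 4 to the channel output and his reference systems.

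Let $|\xi\rangle$ purify $W(\psi)^{\otimes k}$. Projecting the unused copies onto their initial state, and then using convexity, gives
$$
p\ge\frac1M\sum_j\|\Lambda^{1/2}G_j\xi\|^2\ge\kappa\,\|\Lambda^{1/2}\xi\|^2 .
$$
By (8) and $M\ge\lambda/2$, we obtain $pM^\delta\ge\kappa c^k/(2D^2)$. ∎

## Appendix C. Target blocks

*Proof of Proposition 3.* Put $c=\exp(-\theta\widetilde I_{1/(1+\theta)}(T))>0$. For states $\rho$ on $S$, $\sigma$ on $Z$ and $\tau>0$ on $E$, define
$$
f(\rho,\sigma,\tau)=\operatorname{Tr}\big[\rho^{1+\theta}\,V^\dagger(\sigma^\theta\otimes\tau^{-\theta})V\big]=\operatorname{Tr}[N\tau^{-\theta}],\qquad N=\operatorname{Tr}_Z[\sigma^{\theta/2}V\rho^{1+\theta}V^\dagger\sigma^{\theta/2}].
$$

*A variational formula.* Let $\psi$ purify $\rho$. The operator $(\psi_R\otimes\sigma)^{\theta/2}T(\psi)(\psi_R\otimes\sigma)^{\theta/2}$ and the operator $N$ are complementary marginals of one vector. They therefore have the same nonzero spectrum, and the reverse Hölder inequality gives
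$$
\exp\big(-\theta\widetilde D_{\frac1{1+\theta}}(T(\psi)\|\psi_R\otimes\sigma)\big)=\|N\|_{\frac1{1+\theta}}=\inf_\tau f(\rho,\sigma,\tau).
$$
This function of $(\rho,\sigma)$ is continuous and is concave in $\sigma$. It is convex in $\rho$, because $(\rho,\tau)\mapsto\operatorname{Tr}[\rho^{1+\theta}K^\dagger(I\otimes\tau)^{-\theta}K]$ is jointly convex for every $K$, by Ando's theorem [23]. By Sion's minimax theorem, we can fix $\sigma$ such that $\inf_{\rho,\tau}f=c$.

*Tilting.* For $\varepsilon>0$, the function $f+\varepsilon\operatorname{Tr}\tau^{-\theta}$ attains its minimum $c_\varepsilon$ at some $(\rho,\tau)$ with $\tau>0$. Moreover, $c_\varepsilon\to c$ as $\varepsilon\to0$. Fix $\varepsilon$ with $(c_\varepsilon/c)^k\le2$, and put $c'=f(\rho,\sigma,\tau)\ge c$.

The operator $G=V^\dagger(\sigma^\theta\otimes\tau^{-\theta})V$ is positive definite, since $f\ge c$ for every pure $\rho$. The equality case of Hölder's inequality, applied to the minimizations over $\rho$ and over $\tau$, gives
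$$
G=c'\rho^{-\theta}\quad(\text{with }\rho>0),\qquad N+\varepsilon I=c_\varepsilon\tau^{1+\theta}.
$$
Define $U=c'^{-1/2}(\sigma^{\theta/2}\otimes\tau^{-\theta/2})V\rho^{\theta/2}$. These two identities imply
$$
U^\dagger U=I,\qquad\operatorname{Tr}_Z[U\rho\,U^\dagger]\le\frac{c_\varepsilon}c\,\tau,\qquad c'^{-1/2}\,V^\dagger(\sigma^{\theta/2}\otimes\tau^{-\theta/2})\,U\rho^{\theta/2}=I.\tag{9}
$$

*Decomposition.* Let $\Pi_a,\Pi_b,\Pi_u$ be the spectral projectors of $\rho^{\otimes k},\sigma^{\otimes k},\tau^{\otimes k}$ for nonzero eigenvalues $a,b,u$. There are at most $(k+1)^{|S|+|Z|+|E|}$ triples $j=(a,b,u)$. Put
$$
U_j=(\Pi_b\otimes\Pi_u)\,U^{\otimes k}\,\Pi_a,\qquad\lambda_j=\frac u{ab}.
$$
Each $U_j$ is a contraction. The $k$th tensor power of the last identity in (9) reads
$$
\sum_jc'^{-k/2}\lambda_j^{-\theta/2}\,(V^{\otimes k})^\dagger U_j=I .
$$

*Costs.* Let $J_j$ be the Choi operator of $\operatorname{Tr}_{E^k}[U_j\cdot U_j^\dagger]$. It has the same nonzero spectrum as $\operatorname{Tr}_{Z^k}[U_jU_j^\dagger]$. Using $\Pi_a\le\rho^{\otimes k}/a$ and (9),
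$$
\operatorname{Tr}_{Z^k}[U_jU_j^\dagger]\le\frac1a\,\Pi_u\big(\operatorname{Tr}_Z[U\rho\,U^\dagger]\big)^{\otimes k}\Pi_u\le\frac{2u}a\,I .
$$
Since $J_j$ is supported on $I\otimes\Pi_b$, it follows that $J_j\le2\lambda_j\,I\otimes\sigma^{\otimes k}$. There are two cases.

- If $\lambda_j\ge1$, take $K_j=U_j$, $c_j=c'^{-k/2}\lambda_j^{-\theta/2}$ and $L_j=\min\{\lceil2\lambda_j\rceil,|Z|^{2k}\}\le3\lambda_j$.
- If $\lambda_j<1$, take $K_j=U_j/\sqrt{2\lambda_j}$, $c_j=\sqrt2\,c'^{-k/2}\lambda_j^{(1-\theta)/2}$ and $L_j=1$. The Choi operator of $K_j$ is then at most $I\otimes\sigma^{\otimes k}$, which also shows that $K_j$ is a contraction.

In both cases $c_j^2L_j^\theta\le3c^{-k}$. ∎

## Appendix D. Missing proofs for classical-quantum targets

*Proof of Lemma 3.* We use the fixed-point method of [14, 19]. Put $\theta=(1-\mu)/z$ and $Q(A\|\sigma)=\operatorname{Tr}(\sigma^{\theta/2}A^{\mu/z}\sigma^{\theta/2})^z$. For $0<\mu<1\le z$, this function is concave in $\sigma$ (see [19, Section III]). By the minimax theorem there is a distribution $P$ with
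$$
\max_\sigma\sum_sP(s)Q(T_s\|\sigma)=e^{(\mu-1)I_{\mu,z}(T)} .
$$
Add a letter $0$ with $T_0=I$ and weight $P(0)=\varepsilon$, and call the enlarged sum $g_\varepsilon(\sigma)$. The new term $\varepsilon\operatorname{Tr}\sigma^{1-\mu}$ has infinite inward slope at singular states. Hence a maximizer $\sigma$ of $g_\varepsilon$ is positive definite.

The perturbations $\sigma^{\theta/2}\to e^{tH}\sigma^{\theta/2}$ span all directions. Differentiating along them shows that a positive definite state is stationary exactly when
$$
\sum_sP(s)\big(\sigma^{\theta/2}T_s^{\mu/z}\sigma^{\theta/2}\big)^z\propto\sigma .
$$
This condition is preserved by tensor powers. By concavity, $\sigma^{\otimes m}$ therefore maximizes the $m$-fold sum. Dropping the terms that contain the letter $0$, we obtain for every $\omega$
$$
\sum_{\mathbf s\in S^m}P^{\otimes m}(\mathbf s)\,Q(T_{\mathbf s}\|\omega)\le(\max g_\varepsilon)^m .
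$$
Let $\varepsilon\to0$, and choose $\mathbf s$ whose term is at most the average. ∎

*Proof of Proposition 4.* Let $\sigma$ attain $I_{\mu,z}(T)$, and put $\omega=\frac12(\sigma^{\otimes k}+I/|Z|^k)$. By (5), every $\mathbf s\in S^k$ satisfies
$$
\big\|(\sigma^{\otimes k})^{\gamma\delta/2}\,T_{\mathbf s}^{(1-\gamma)/2}\big\|_{2z}^2\ge e^{-k\gamma\delta I_{\mu,z}(T)} .
$$
Consider pairs $(a,b)$ of nonzero eigenvalues of $T_{\mathbf s}$ and $\sigma^{\otimes k}$. Over all $\mathbf s$ together, there are at most $D=(k+1)^{|S||Z|+|Z|}$ such pairs. By the triangle inequality, one pair, with spectral projectors $P$ and $\Pi$, satisfies
$$
a^{1-\gamma}b^{\gamma\delta}\,\|\Pi P\Pi\|_z\ge e^{-k\gamma\delta I_{\mu,z}(T)}/D^2 .
$$
Let $t_1\ge t_2\ge\cdots$ be the eigenvalues of $\Pi P\Pi$. We have $\sum_it_i^z\le\sum_dd\,t_d^z$, where $d$ runs over the powers of two up to $|Z|^k$. Hence one such $d$ satisfies
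$$
d^{1/z}t_d\ge\frac{\|\Pi P\Pi\|_z}{1+k\log_2|Z|}.
$$
Let $P'\le\Pi$ project onto the first $d$ eigenvectors. Then $\operatorname{Tr}[PP']\ge d\,t_d$ and $db\le1$.

Put $L=\lceil2\min\{1/(db),|Z|^k\}\rceil$. Then $P'/d\le L\omega$ and $L\le3/(db)$. Since $1/z=1-\gamma+\gamma\delta$,
$$
\operatorname{Tr}[PP']\;a^{1-\gamma}d^{-\gamma}L^{-\gamma\delta}\ge\tfrac13\,a^{1-\gamma}b^{\gamma\delta}\,d^{1/z}t_d ,
$$
which proves the claimed inequality. The label is determined by $(a,b,d)$, so it takes polynomially many values. The bounds on $\log a$, $\log d$ and $\log L$ follow from the construction. ∎
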